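\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Constant scalar curvature]{A Short Proof of the Rigidity of Shrinking Gradient Ricci Solitons with Scalar Curvature One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E20; Secondary 53C21.}
\keywords{Ricci soliton, constant scalar curvature, focal set, Bochner formula, rigidity.}

\begin{abstract}
Let $(M^n,g,f)$ be a complete shrinking gradient Ricci soliton with $\Ric+\nabla^2f=\frac12g$ and scalar curvature $R=1$. For $n=5$, Li, Ou, Qu and Wu showed that $M$ is a finite quotient of $\mathbb S^2(\sqrt2)\times\mathbb R^3$, which was the last case of Cao's conjecture in that dimension. We give a short proof of this theorem, valid for all $n\ge3$. It applies the Bochner formula for maps to the nearest-point projection onto the minimum set of $f$, and averages over small tubes. The curvature of $M$ enters the computation only through the Ricci tensor.
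\end{abstract}
\maketitle

\section{Introduction}

A gradient Ricci soliton is a Riemannian manifold $(M^n,g)$ with a smooth function $f$ such that $\Ric+\nabla^2f=\lambda g$ for a constant $\lambda$. This paper concerns complete solitons that are shrinking, that is, $\lambda>0$. After a change of scale the equation reads
\begin{equation}\label{soliton}
\Ric+\nabla^2f=\frac12g.
\end{equation}
These solitons evolve self-similarly under Hamilton's Ricci flow \cite{Hamilton} and serve as models for its singularities.

Following Petersen and Wylie \cite{PW}, one calls a shrinking soliton rigid if it is a finite quotient of $N^k\times\mathbb R^{n-k}$, where $N$ is a compact Einstein manifold with constant $\lambda$. The scalar curvature $R$ of a rigid soliton is constant. H.-D. Cao proposed the converse; see \cite{CZ}.

\smallskip
\noindent{\bf Conjecture}: A complete shrinking gradient Ricci soliton with constant scalar curvature is rigid.
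\smallskip

Petersen and Wylie \cite{PW} established this for radially flat solitons. Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FR} established it when the Ricci tensor has constant rank. They also showed that $2R\in\{0,2,3,\dots,n\}$ under \eqref{soliton}, and the cases $2R=0,n-1,n$ are rigid by \cite{FR,PW}. Cheng and Zhou \cite{CZ} settled dimension four. In dimension five, Li, Ou, Qu and Wu treated $R=\frac32$ in \cite{LOQW1} and $R=1$ in \cite{LOQW2}. The main theorem of \cite{LOQW2} is the case $n=5$ of the following statement, for which we give a new proof.

\begin{theorem}\label{main}
Let $(M^n,g,f)$, $n\ge3$, be a complete connected solution of \eqref{soliton} with $R=1$. Then $(M,g)$ is isometric to a finite quotient of
\[
\mathbb S^2(\sqrt2)\times\mathbb R^{n-2}.
\]
\end{theorem}

As in \cite{LOQW2}, the results of \cite{FR,LOQW1,PW} for the other values of $R$ then yield the classification in dimension five.

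\begin{corollary}
Cao's conjecture is true for $n=5$.
\end{corollary}

The earlier proofs for $n\ge5$ first show that the minimum set $M_-$ of $f$, called the focal set, is totally geodesic. In \cite{LOQW2} this requires a curvature bound, obtained by excluding ALE limits, a classification of ancient flows, and a decay estimate at infinity. Hor\'acio \cite{Horacio} found that an argument at $M_-$ suffices. He takes the Laplacian of the Bochner identity for $\Ric$, and evaluates $\nabla^2\Ric$ and derivatives of the full curvature tensor along $M_-$. For $n=5$, both papers then obtain rigidity from a separate analysis of the Weyl tensor of the level sets and the Chern--Gauss--Bonnet formula. Li, Li, Ou, Qu, Wu and Zhou \cite{LLOQWZ} proved that total geodesy implies rigidity in all dimensions, using the scalar curvature of the normal spheres and a second variation estimate for the Einstein--Hilbert functional. For general $n$, Theorem~\ref{main} was deduced in \cite{Horacio} with the help of that result.

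We keep the two-step plan of \cite{LOQW2} and, like \cite{Horacio}, obtain total geodesy from an integral over $M_-$. The identity $2X\varphi=|B|^2$ in \eqref{radial} below is a form of \cite[Lemmas 4.1 and 4.2]{LLOQWZ}. The scheme of excluding a lowest Taylor term of $B$ and then using analyticity also appears in \cite{LLOQWZ}. What is new is that both steps follow from one classical formula, the Bochner formula of Eells and Sampson \cite{ES}, applied to the nearest-point projection onto $M_-$. That formula involves only $\Ric$ and the Gauss curvature of $M_-$. We therefore need no computation with the Riemann or Weyl tensor of $M$ or of its level sets, no Gauss--Bonnet formula, and no analysis at infinity. No result of \cite{Horacio,LLOQWZ,LOQW1,LOQW2} is used in the proof of Theorem~\ref{main}.

After the preliminaries of Section~\ref{sec:prelim}, we compute in Section~\ref{sec:proj} the Laplacian of the function $\varphi\ge0$ for which $e^{-\varphi}$ is the Jacobian of the projection. In Section~\ref{sec:focal} we bound the quadratic term of the mean of $\Delta\varphi$ from both sides, and conclude that $M_-$ is totally geodesic and has constant curvature. In Section~\ref{sec:rigid} the same formula shows that $\varphi$ vanishes to infinite order, and rigidity follows.

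\section{Preliminaries}\label{sec:prelim}

From now on $(M,g,f)$ is as in Theorem~\ref{main}. To simplify the constants we replace $g$ by $g/2$, so that
\[
\Ric+\nabla^2f=g,\qquad R=2.
\]
Put $m=n-2$ and $X=\nabla f$. On tensors $\Delta$ is the rough Laplacian, and all norms are full tensor norms. The standard identities $\nabla R=2\Ric(X)$, $\Delta R-XR=2R-2|\Ric|^2$ (see \cite{PW}) and $\Delta\nabla f=\nabla\Delta f+\Ric(X)$ give
\begin{equation}\label{basic}
\dv X=m,\qquad \Ric(X)=0,\qquad |\Ric|^2=2,\qquad \Delta X=0.
\end{equation}
As $\dv X>0$, the manifold is noncompact, and the following description applies.

\begin{proposition}[Cheng--Zhou {\cite[Theorem 2.2]{CZ}}]\label{focal}
After a constant is added to $f$, the set $M_-=f^{-1}(0)$ is a compact connected smooth surface, and $f=r^2/2$ with $r=d(\cdot,M_-)$. Along $M_-$, the endomorphism $\Ric$ is the orthogonal projection onto $TM_-$.
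\end{proposition}

We work in a tubular neighborhood $U=\{r<\varepsilon\}$. The normal exponential map identifies its points with pairs $(x,y)$, where $x\in M_-$ and $y\in\nu_xM_-\cong\mathbb R^m$. Then $X=r\partial_r$ is the Euler field in $y$. For $u\in C^\infty(U)$ let
\[
\bar u(r)=\frac1{|\mathbb S^{m-1}|}\int_{M_-}\int_{|y|=1}u(x,ry)\,dy\,dA(x).
\]
This is a smooth even function of $r$. We write $[u]_d$ for the coefficient of $r^d$ in its Taylor series. Thus $[u]_0=\int_{M_-}u\,dA$ and $[Xu]_d=d\,[u]_d$. If $u\ge0$ and $u=O(r^d)$, then $[u]_d\ge0$, with equality only if $u=O(r^{d+1})$.

\begin{lemma}\label{mean}
For $u\in C^\infty(U)$ and a smooth vector field $Y\perp X$ on $U$,
\[
[\Delta u]_d=(d+2)(d+m)[u]_{d+2},\qquad \overline{\dv Y}=0.
\]
\end{lemma}

\begin{proof}
The field $X$ has divergence $m$ for both $dV_g$ and the product measure $dA\,dy$. The ratio of these measures is therefore constant on normal rays, and so equals $1$. The divergence theorem on the tubes around $M_-$ now gives $\overline{\Delta u}=r^{1-m}(r^{m-1}\bar u')'$ and $\overline{\dv Y}=0$.
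\end{proof}

Two further results are needed, and only at the very end.

\begin{theorem}[see Kotschwar {\cite[Corollary 1.3]{Kotschwar}}]\label{analytic}
A Ricci soliton is a real-analytic Riemannian manifold.
\end{theorem}

\begin{theorem}[Fern\'andez-L\'opez--Garc\'ia-R\'io {\cite[Theorem 2]{FR}}]\label{rank}
A complete shrinking gradient Ricci soliton with constant scalar curvature is rigid if its Ricci tensor has constant rank.
\end{theorem}

\section{The projection onto the focal set}\label{sec:proj}

Let $\pi:U\to M_-$ be the projection $\pi(x,y)=x$. Put $\cV=\ker d\pi$ and $\cH=\cV^\perp$, and note that $X\in\cV$. We use local orthonormal frames $\{e_i\}$ of $\cH$ and $\{e_\alpha\}$ of $\cV$, and $e_p$ runs over both. With $\Pi$ the orthogonal projection onto $\cH$, define
\[
B=\Pi-\Ric,\qquad\text{so that}\qquad \nabla X=I-\Pi+B.
\]
By Proposition~\ref{focal}, $B=O(r)$. Our aim is to show that $B$ vanishes to infinite order along $M_-$.

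The indices $a,b,c$ refer to a local orthonormal frame of $TM_-$, and $\pi^*TM_-$ carries the pull-back connection. Let $K$ be the Gauss curvature of $M_-$, pulled back to $U$. We write $\theta^a$ for the components of $d\pi$, regarded both as one-forms and as horizontal vector fields. Set
\[
\beta=\nabla d\pi,\qquad \tau=\tr\beta,\qquad G^{ab}=\ip{\theta^a}{\theta^b},\qquad \varphi=-\tfrac12\log\det G.
\]
The form $\beta$ is symmetric. We have $G=LL^t$, where $L=(\theta^a(e_i))$ is the matrix of $d\pi|_\cH$. On $M_-$, $G=I$ and $\varphi=0$.

\subsection{Bochner formulas}
We start with the equations satisfied by $G$ and $\tau$.

\begin{lemma}\label{identities}
Let $B_\cH=(B(e_i,e_j))$, $Q^{ab}=\ip{\beta^a}{\beta^b}$ and $W^{ab}=\ip{\nabla\tau^a}{\theta^b}$. Then
\begin{gather}
\nabla_XG=-2LB_\cH L^t,\qquad 2X\varphi=|B|^2,\label{radial}\\
2\beta^c(\theta^a,\theta^b)=\nabla_{\theta^a}G^{bc}+\nabla_{\theta^b}G^{ac}-\nabla_{\theta^c}G^{ab},\label{koszul}\\
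\nabla_X\tau+2\tau=2\sum_i\beta(e_i,e_i)-2\ip\beta B,\label{tension}\\
\Delta G=\nabla_XG+2G+2Q+W+W^t-2K(\det G)I.\label{bochner}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $\theta^a(X)=0$ gives $\nabla_X\theta^a=\beta^a(\cdot,X)=-\theta^a\circ B$. This is the first formula in \eqref{radial}. It implies $X\varphi=\tr B_\cH=2-\ip\Pi\Ric$, which equals $\frac12|B|^2$ because $|\Pi|^2=|\Ric|^2=2$. Formula \eqref{koszul} follows from $\nabla_{\theta^a}G^{bc}=\beta^b(\theta^a,\theta^c)+\beta^c(\theta^a,\theta^b)$.

For any smooth map to a surface, the Bochner formula \cite{ES} reads
\begin{equation}\label{ES}
\Delta\theta^a=\nabla\tau^a+\theta^a\circ\Ric-K\Bigl((\tr G)\theta^a-\sum_bG^{ab}\theta^b\Bigr).
\end{equation}
By \eqref{basic} and \eqref{ES},
\[
0=\Delta(\theta^a(X))=\nabla_X\tau^a+2\ip{\beta^a}{I-\Pi+B},
\]
which is \eqref{tension}. For \eqref{bochner}, insert \eqref{ES} in $\Delta\ip{\theta^a}{\theta^b}$. Then use $\Ric(\theta^a,\theta^b)=G^{ab}+\frac12\nabla_XG^{ab}$, which follows from \eqref{radial}, and the Cayley--Hamilton identity $(\tr G)G-G^2=(\det G)I$.
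\end{proof}

Next we take the trace of \eqref{bochner} against $G^{-1}$. Let $\gamma=(d\pi|_\cH)^{-1}\beta$, a symmetric form with values in $\cH$, and let $\gamma_\cV$ be its restriction to $\cV\times\cV$. Put
\[
(\Gamma_p)_{ij}=\ip{\gamma(e_p,e_j)}{e_i},\qquad \xi=\sum_p\gamma(e_p,e_p),\qquad \eta=\sum_i\gamma(e_i,e_i).
\]
The matrix $L\Gamma_pL^t$ has entries $\beta^a(e_p,\theta^b)$, so its symmetric part is $\frac12\nabla_pG$. For vertical indices we denote its skew part by $T_\alpha$:
\begin{equation}\label{mu}
\mu_\alpha:=L\Gamma_\alpha L^t=\tfrac12\nabla_\alpha G+T_\alpha,\qquad |T|^2=\sum_\alpha|T_\alpha|^2.
\end{equation}

\begin{proposition}\label{jacobian}
On $U$,
\begin{equation}\label{jac}
\begin{split}
\Delta\varphi+\dv\xi={}&X\varphi+\xi\varphi+K\tr G-2-|\gamma_\cV|^2-2e^{2\varphi}|T|^2\\
&+\sum_i\tr(\Gamma_i^2)+\ip\xi{\xi-\eta}.
\end{split}
\end{equation}
\end{proposition}

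\begin{proof}
The matrix $G^{-1}\nabla_pG$ is conjugate to $\Gamma_p+\Gamma_p^t$. Hence $e_p\varphi=-\tr\Gamma_p$, and \eqref{bochner} gives
\begin{align*}
\Delta\varphi&=-\tfrac12\tr(G^{-1}\Delta G)+\tfrac12\sum_p|\Gamma_p+\Gamma_p^t|^2\\
&=X\varphi-2+K\tr G-\tr(G^{-1}W)-|\gamma|^2+\sum_p\bigl(|\Gamma_p|^2+\tr(\Gamma_p^2)\bigr).
\end{align*}
Since $|\gamma|^2=|\gamma_\cV|^2+2\sum_\alpha|\Gamma_\alpha|^2+\sum_i|\Gamma_i|^2$, the last two terms add up to
\[
-|\gamma_\cV|^2-\tfrac12\sum_\alpha|\Gamma_\alpha-\Gamma_\alpha^t|^2+\sum_i\tr(\Gamma_i^2).
\]
Here $\Gamma_\alpha-\Gamma_\alpha^t=2T_\alpha/\det L$, as these are skew $2\times2$ matrices, and $(\det L)^2=e^{-2\varphi}$. Differentiating $\tau=d\pi(\xi)$, we find
\[
\tr(G^{-1}W)=\sum_i\ip{\gamma(e_i,\xi)+\nabla_i\xi}{e_i}=-\xi\varphi+\sum_i\ip{\nabla_i\xi}{e_i}.
\]
Finally $\gamma(e_\alpha,e_\alpha)=-\Pi\nabla_\alpha e_\alpha$, so $\ip{\nabla_\alpha\xi}{e_\alpha}=\ip\xi{\gamma(e_\alpha,e_\alpha)}$ and
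\begin{equation}\label{divxi}
\dv\xi=\sum_i\ip{\nabla_i\xi}{e_i}+\ip\xi{\xi-\eta}.
\end{equation}
Together these formulas give \eqref{jac}.
\end{proof}

\subsection{Orders of vanishing}
Split $G$ into its trace and trace-free parts:
\begin{equation}\label{split}
G=hI+2Z,\qquad \tr Z=0,\qquad \sigma=|Z|^2,\qquad h^2-2\sigma=\det G=e^{-2\varphi}.
\end{equation}
We shall use two elementary facts. First, the connection of $\pi^*TM_-$ is trivial along each fiber of $\pi$. Its tensors thus have Taylor expansions in $y$, and $\nabla_X$ multiplies the term of degree $d$ by $d$. Second, horizontal vector fields are tangent to $M_-$ along $M_-$. Hence a horizontal derivative of a smooth $O(r^k)$ quantity is again $O(r^k)$.

\begin{lemma}\label{orders}
Suppose that $B=O(r^k)$ for some $k\ge1$. Then $G-I$, $\beta|_{\cH\times\cH}$ and $\tau$ are $O(r^k)$, and hence so are $Z$, $\Gamma_i$, $\eta$ and $\xi$. Moreover, $\varphi$ and $h-1$ are $O(r^{2k})$.
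\end{lemma}

\begin{proof}
The claims for $G-I$ and $\varphi$ follow from \eqref{radial}. Then \eqref{split} gives the claim for $h$, and \eqref{koszul} gives the claim for $\beta|_{\cH\times\cH}$. The right side of \eqref{tension} is now $O(r^k)$. Since $\nabla_X+2$ multiplies the term of degree $d$ by $d+2$, we get $\tau=O(r^k)$.
\end{proof}

\section{Total geodesy of the focal surface}\label{sec:focal}

This section is devoted to the following statement.

\begin{proposition}\label{geodesic}
The surface $M_-$ is totally geodesic, and $K\equiv1$.
\end{proposition}

We prove it by estimating $[\Delta\varphi]_2$ in two ways. Lemma~\ref{orders} is used throughout with $k=1$. Write $Z_\alpha=\nabla_\alpha Z$ and $Z_{ab;c}=\nabla_{\theta^c}Z_{ab}$, and set
\[
E=|\nabla Z|^2,\qquad D=\sum_{a,b,c}Z_{ab;c}^2,\qquad v_a=\sum_bZ_{ab;b},\qquad C_\alpha=ZZ_\alpha-Z_\alpha Z.
\]
Note that $Z_{ab;c}$, $v$, $C$ and $\nabla\sigma$ are $O(r)$.

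\subsection{Expansions at the focal surface}
Since $\pi$ is constant on normal geodesics, $\beta(e_\alpha,e_{\alpha'})=0$ on $M_-$. There we also have
\[
\mu_\alpha^{ab}=-\theta^a(\nabla_{\theta^b}e_\alpha)=\ip{\II(\theta^a,\theta^b)}{e_\alpha},
\]
where $\II$ is the second fundamental form of $M_-$. This matrix is symmetric, and $\nabla h=0$ on $M_-$. Therefore
\begin{equation}\label{first}
\gamma_\cV=O(r),\qquad T=O(r),\qquad E=|\II|^2\ \text{ on }M_-.
\end{equation}

\begin{lemma}\label{expand}
We have $\varphi=\frac14\sigma+O(r^3)$, $h=1+\frac34\sigma+O(r^3)$, and
\begin{equation}\label{quartic}
8[\varphi]_4\ge\bigl[3\sigma-\tfrac38\sigma^2\bigr]_4.
\end{equation}
\end{lemma}

\begin{proof}
Along a unit speed normal geodesic, $\cV$ is spanned by the Jacobi fields $J$ with $J(0)=0$ and $J'(0)\in\nu M_-$. These come from variations through normal geodesics, so $\nabla_JX=rJ'$. As $J''(0)=0$, we get $BJ=rJ'-J=O(r^3)$, that is, $B|_\cV=O(r^2)$. By \eqref{radial} and the symmetry of $B$,
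\begin{equation}\label{block}
0\le2X\varphi-|B_\cH|^2=O(r^4).
\end{equation}
The matrix $S=G^{-1}\nabla_XG$ is conjugate to $-2B_\cH$, and $\tr(S^2)=(\tr S)^2-2\det S$. Hence
\begin{equation}\label{BH}
|B_\cH|^2=(X\varphi)^2+e^{2\varphi}\bigl(|\nabla_XZ|^2-\tfrac12(Xh)^2\bigr).
\end{equation}
In particular $2X\varphi=\sigma+O(r^3)$. This gives the expansion of $\varphi$, and \eqref{split} gives that of $h$. Substituting both in \eqref{BH},
\[
|B_\cH|^2=|\nabla_XZ|^2+\bigl(\tfrac14+\tfrac12-\tfrac98\bigr)\sigma^2+O(r^5).
\]
Let $Z^{(d)}$ be the Taylor term of $Z$ of degree $d$. The quartic term of $|\nabla_XZ|^2$ is $6\ip{Z^{(1)}}{Z^{(3)}}+4|Z^{(2)}|^2$, which is at least three times the quartic term of $\sigma$. Now \eqref{quartic} follows from \eqref{block}.
\end{proof}

The terms containing horizontal derivatives are expressed through $D$ and $v$.

\begin{lemma}\label{horizontal}
We have $\tau=\frac43v+O(r^2)$, and
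\[
\sum_i\tr(\Gamma_i^2)=D-2|v|^2+O(r^3),\qquad \ip\xi{\xi-\eta}=-\tfrac89|v|^2+O(r^3).
\]
\end{lemma}

\begin{proof}
Choose $e_i$ so that $L=I+O(r)$. By \eqref{koszul},
\[
(\Gamma_a)_{cb}=Z_{bc;a}+(Z_{ac;b}-Z_{ab;c})+O(r^2).
\]
Summing over $a=b$ gives $d\pi(\eta)=2v+O(r^2)$. The first term on the right is symmetric in $b,c$, and the second is skew. As $Z$ is trace-free, the second term at $(c,b)=(1,2)$ equals $-v_2$ for $a=1$ and $v_1$ for $a=2$. This gives the formula for $\sum_i\tr(\Gamma_i^2)$.

Next, $\ip\beta B=O(r^2)$, because $B|_\cV=O(r^2)$ while $B_\cH$ and $\beta|_{\cH\times\cH}$ are $O(r)$. So \eqref{tension} becomes $3\tau=4v+O(r^2)$. The last formula follows, since $d\pi(\xi)=\tau$.
\end{proof}

\subsection{Two estimates for the Jacobian}
The upper estimate comes from \eqref{jac}.

\begin{lemma}\label{upperlemma}
On $M_-$ we have $K=1+\frac14E$. Moreover,
\begin{equation}\label{upper}
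8[\Delta\varphi]_2\le\bigl[16\sigma+8D-16|v|^2+3\sigma E-16|T|^2\bigr]_2.
\end{equation}
\end{lemma}

\begin{proof}
On $M_-$ we have $\Delta\varphi=\frac14\Delta\sigma=\frac12E$, and $\dv\xi=0$ by \eqref{divxi}. There \eqref{jac} reduces to $\frac12E=2K-2$. (This relation was found by other means in \cite{LOQW2,Horacio}.) Lemma~\ref{expand} now gives
\[
X\varphi+K\tr G-2=(2K-2)+2\sigma+\tfrac38\sigma E+O(r^3).
\]
Apply $[\,\cdot\,]_2$ to \eqref{jac}. The function $2K-2$ has constant mean, $\dv\xi$ has mean zero, and $\xi\varphi=O(r^3)$. Insert Lemma~\ref{horizontal}, and discard the nonpositive $O(r^2)$ terms $-|\gamma_\cV|^2$ and $-\frac89|v|^2$. The result is \eqref{upper}.
\end{proof}

The lower estimate comes from \eqref{quartic} and the trace-free part of \eqref{bochner}. Trace-free symmetric $2\times2$ matrices satisfy $YY'+Y'Y=\ip Y{Y'}I$. Thus $Z_\alpha^2$ is a multiple of $I$, and
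\[
\tr\bigl((ZZ_\alpha)^2\bigr)=\ip Z{Z_\alpha}^2-\tfrac12\sigma|Z_\alpha|^2,\qquad
\tfrac12|C_\alpha|^2=\sigma|Z_\alpha|^2-\ip Z{Z_\alpha}^2.
\]
We sum over $\alpha$, using $2\ip Z{Z_\alpha}=e_\alpha\sigma$. Horizontal derivatives contribute only $O(r^4)$ to $\sigma E$ and $|\nabla\sigma|^2$. So, up to $O(r^4)$,
\begin{equation}\label{algebra}
\sum_\alpha\tr\bigl((ZZ_\alpha)^2\bigr)=\tfrac14|\nabla\sigma|^2-\tfrac12\sigma E,\qquad
\sigma E=\tfrac12|C|^2+\tfrac14|\nabla\sigma|^2.
\end{equation}

\begin{lemma}\label{tracefree}
On $M_-$ we have $\Delta Z=0$. Moreover,
\begin{equation}\label{ZDZ}
[\ip Z{\Delta Z}]_2=\bigl[3\sigma-\tfrac43|v|^2+2\sigma E-\tfrac14|\nabla\sigma|^2+2\ip TC\bigr]_2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bochner}, $\Delta Z-\nabla_XZ-2Z$ is the trace-free symmetric part of $Q+W$. The restrictions of $\beta$ to $\cH\times\cH$ and $\cV\times\cV$ are $O(r)$, so $Q=2\sum_\alpha\mu_\alpha G^{-1}\mu_\alpha^t+O(r^2)$. Here $G^{-1}=I-2Z+O(r^2)$, and $\mu_\alpha=Z_\alpha+\frac12(e_\alpha h)I+T_\alpha$ by \eqref{mu}. Therefore
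\[
Q=2\sum_\alpha\bigl(Z_\alpha^2+(e_\alpha h)Z_\alpha+T_\alpha Z_\alpha-Z_\alpha T_\alpha-2Z_\alpha ZZ_\alpha\bigr)+O(r^2).
\]
On $M_-$ this is a multiple of $I$. Also $W=O(r)$, being a horizontal derivative of $\tau$. Hence $\Delta Z=0$ on $M_-$.

Now pair with $Z$. We have $\ip Z{\nabla_XZ+2Z}=3\sigma+O(r^3)$. From $e_\alpha h=\frac34e_\alpha\sigma+O(r^2)$ and \eqref{algebra},
\[
\ip ZQ=\tfrac34|\nabla\sigma|^2+2\ip TC-|\nabla\sigma|^2+2\sigma E+O(r^3).
\]
Finally,
\[
\ip ZW=\dv\Bigl(\sum_{a,b}Z_{ab}\tau^a\theta^b\Bigr)-\ip v\tau-Z(\tau,\tau).
\]
The divergence has mean zero by Lemma~\ref{mean}. The other two terms add up to $-\frac43|v|^2+O(r^3)$ by Lemma~\ref{horizontal}.
\end{proof}

\begin{lemma}\label{lowerlemma}
We have
\begin{equation}\label{lower}
8[\Delta\varphi]_2\ge\bigl[36\sigma+12D-16|v|^2+\tfrac{45}2\sigma E-\tfrac{15}4|\nabla\sigma|^2+24\ip TC\bigr]_2.
\end{equation}
\end{lemma}

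\begin{proof}
We first compute on $M_-$, where $Z$, $\nabla_iZ$ and $\Delta Z$ vanish. There $\Ric$ and the curvature of $\pi^*TM_-$ vanish on vertical vectors. So commuting derivatives in $\ip{\nabla Z}{\Delta\nabla Z}$ produces no curvature term, and
\[
\Delta E=2|\nabla^2Z|^2+2\ip{\nabla Z}{\nabla\Delta Z}=2|\nabla^2Z|^2+\Delta\ip Z{\Delta Z}\quad\text{on }M_-.
\]
On $M_-$ the Hessian $\nabla^2Z$ is symmetric, because $Z=0$. The vector $\nabla_\alpha\theta^c$ is tangent to $M_-$ by \eqref{first}, so $\nabla_\alpha(\nabla_{\theta^c}Z)=\nabla^2Z(e_\alpha,\theta^c)$. Since $Z_{ab;c}$ vanishes along $M_-$, it follows that
\[
\Delta D=2\sum_{\alpha,i}|\nabla^2Z(e_\alpha,e_i)|^2\le|\nabla^2Z|^2\quad\text{on }M_-.
\]
By Lemma~\ref{mean} with $d=0$, these two formulas give $[E]_2\ge[2D+\ip Z{\Delta Z}]_2$. As $\Delta\sigma=2E+2\ip Z{\Delta Z}$, we obtain
\[
[\Delta\sigma]_2\ge4[D+\ip Z{\Delta Z}]_2,\qquad
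[\Delta(\sigma^2)]_2=[4\sigma E+2|\nabla\sigma|^2]_2.
\]
By Lemma~\ref{mean} with $d=2$, inequality \eqref{quartic} therefore yields
\[
8[\Delta\varphi]_2\ge\bigl[3\Delta\sigma-\tfrac38\Delta(\sigma^2)\bigr]_2
\ge\bigl[12D+12\ip Z{\Delta Z}-\tfrac32\sigma E-\tfrac34|\nabla\sigma|^2\bigr]_2.
\]
It remains to substitute \eqref{ZDZ}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{geodesic}]
Compare \eqref{upper} with \eqref{lower}, and eliminate $\sigma E$ by \eqref{algebra}:
\begin{align*}
0&\ge\bigl[20\sigma+4D+\tfrac{39}2\sigma E-\tfrac{15}4|\nabla\sigma|^2+24\ip TC+16|T|^2\bigr]_2\\
&=\bigl[20\sigma+4D+|4T+3C|^2+\tfrac34|C|^2+\tfrac98|\nabla\sigma|^2\bigr]_2.
\end{align*}
Each term in the last bracket is nonnegative and $O(r^2)$. Hence $[\sigma]_2=0$, so $Z=O(r^2)$ and $E=0$ on $M_-$. Now \eqref{first} gives $\II=0$, and Lemma~\ref{upperlemma} gives $K\equiv1$.
\end{proof}

\section{Rigidity}\label{sec:rigid}

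Once $K\equiv1$, formula \eqref{jac} says that the mean of $\varphi$ is superharmonic to leading order. On the other hand, $\varphi$ is nondecreasing along normal rays by \eqref{radial}. These two facts force all Taylor terms to vanish.

\begin{proposition}\label{flat}
For every $k\ge1$ we have $B=O(r^k)$.
\end{proposition}

\begin{proof}
This holds for $k=1$. Assume it for some $k\ge1$. By Proposition~\ref{geodesic}, $K\tr G-2=2(h-1)$. Lemma~\ref{orders} then shows that the right side of \eqref{jac} is the sum of two nonpositive terms and a function that is $O(r^{2k})$. Taking means, we get $\overline{\Delta\varphi}\le c_kr^{2k}$ for small $r$, with a constant $c_k$.

Since $\varphi=O(r^{2k})$, Lemma~\ref{mean} also gives
\[
\overline{\Delta\varphi}=2k(2k+m-2)[\varphi]_{2k}\,r^{2k-2}+O(r^{2k}).
\]
Hence $[\varphi]_{2k}\le0$. By \eqref{radial}, $[\,|B|^2]_{2k}=4k[\varphi]_{2k}\le0$, so $|B|^2=O(r^{2k+1})$. As $B$ is smooth, $B=O(r^{k+1})$.
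\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
On $U$ we have $\Ric=\Pi-B$ and $\Pi^2=\Pi$. By Proposition~\ref{flat}, the endomorphism $\Ric^2-\Ric$ vanishes to infinite order along $M_-$. It is real-analytic by Theorem~\ref{analytic}, so it vanishes on the connected manifold $M$. Thus every Ricci eigenvalue is $0$ or $1$, and $R=2$ shows that $\Ric$ has rank two everywhere.

By Theorem~\ref{rank}, $M$ is a finite quotient of $N^k\times\mathbb R^{n-k}$, where $N$ is compact and $\Ric_N=g_N$. Since $R=2$, we have $k=2$, and $N$ is finitely covered by the unit sphere. Returning to the normalization \eqref{soliton} multiplies the metric by $2$. Hence the original soliton is a finite quotient of $\mathbb S^2(\sqrt2)\times\mathbb R^{n-2}$.
\end{proof}

\end{document}
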